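\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Pred}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{The stochastic Hamilton-Jacobi-Bellman equation for marked point processes:
general state space and the exact range of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

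\begin{document}
\maketitle

\begin{abstract}
We study the backward stochastic Hamilton-Jacobi-Bellman equation of a non-markovian
control problem for a marked point process. Confortola and Fuhrman treated finite or
countable state spaces, in an $L^2$ space with weight $e^{\beta A_t}$, where $A$ is the
compensator and $\beta$ is large. We allow any measurable state space and any
$p\in(1,\infty)$. We prove that the equation is well posed in the weighted $L^p$ space
if and only if $\beta$ exceeds a critical exponent, which measures the growth of the
Girsanov densities. We bound this exponent by an explicit constant and show that the
bound is attained. In the whole range of well-posedness the solution is the value function.
\end{abstract}

\section{Introduction}

This paper is concerned with the stochastic Hamilton-Jacobi-Bellman (HJB) equation of a
controlled marked point process. We solve it on an arbitrary state space, and we determine
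all the exponential weights for which it is well posed.

When a control problem has random coefficients, its value function is a random field and
its HJB equation is a backward stochastic differential equation (BSDE). This goes back to
Peng \cite{Pe} for diffusions; for jump diffusions see \cite{MDST}, \cite{LM}. For marked
point processes the equation is due to Confortola and Fuhrman \cite{CF}. Let $\mu$ be the
random measure of a nonexplosive process with marks in $K$, and let $\phi_t(dy)\,dA_t$ be
its compensator, with $A$ continuous. A control $(u_t)$ multiplies the compensator by
$r_t(y,u_t)$. Given a running cost $l$ and a terminal cost $g$, the equation for the
unknown fields $v(t,x)$, $V(t,x,y)$ can be written
\begin{equation}\label{HJB}
v(t,x)+\int_t^T\!\!\int_K V(s,x,y)\,\mu(ds\,dy)
=g(x)+\int_t^T H_s\bigl(x,\,v(s,\cdot)+V(s,\cdot,\cdot)-v(s,x)\bigr)\,dA_s ,
\end{equation}
where $V(s,\cdot,\cdot)$ is the function $y\mapsto V(s,y,y)$ and
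\begin{equation}\label{ham}
H_t(x,z)=\inf_{u\in U}\Bigl\{l_t(x,u)+\int_K z(y)\,r_t(y,u)\,\phi_t(dy)\Bigr\}.
\end{equation}

The main result of \cite{CF}, Theorem 5.4 there, concerns existence and uniqueness in an
$L^2$ space with weight $e^{\beta A_t}$, for bounded $r$ and $l$. It has two restrictions.
The space $K$ must be finite or countable, and $\beta$ must be at least a constant
$\beta_0>20L^2+30$, where $L=\sup|r-1|$. To identify $v$ with the value function, that
paper also assumes $\E\exp((3+C_r^4)A_T)<\infty$, where $C_r$ is a bound for $r$.

Later work has mostly dealt with the scalar BSDE. An $L^1$ theory is given in \cite{CFJ},
an $L^p$ theory for large $\beta$ in \cite{Co}, and discontinuous compensators are allowed
in \cite{Ba}, \cite{PPS}. Equations indexed by the state have been studied for Markov
processes \cite{CF2}, where they are deterministic, and for non-markovian processes with
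finitely many states \cite{ChF}, \cite{DH}. We know of no result on \eqref{HJB} for
uncountable $K$, and of no necessary condition on $\beta$.

For $1<p<\infty$ we attach to the point process and to $r$ a critical exponent $\beta_p^*$.
Our main result, Theorem \ref{main}, states that for every measurable space $K$ and every
real $\beta$,
\[
\text{\eqref{HJB} is well posed in } L^p \text{ with weight } e^{\beta A_t}
\quad\Longleftrightarrow\quad \beta>\beta_p^* .
\]
Neither $r$ nor $l$ has to be bounded, and the infimum in \eqref{ham} need not be attained.
The summability condition we impose on $g$ is necessary for existence. The exponent satisfies
\begin{equation}\label{bar}
\beta_p^*\le\bar\beta_p:=\sup_{\omega,t,u}\int_K\psi_p(r_t(y,u))\,\phi_t(dy),
\qquad \psi_p(r)=(p-1)r^{p/(p-1)}-pr+1,
\end{equation}
with equality, for instance, for linear birth and Hawkes processes when $\phi$ and $r$ do
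not depend on $(\omega,t)$. Since $\psi_2(r)=(r-1)^2$, the condition $\beta\ge\beta_0$ of
\cite{CF} can be replaced by $\beta>L^2$. The endpoint $\beta=L^2$ cannot be included, even
if $l=0$ and $A_T$ has all exponential moments. The solution is the value function whenever
$\beta>\beta_p^*$.

Section \ref{s-not} fixes the assumptions and introduces $\beta_p^*$ through a reverse
H\"older inequality. The link between such inequalities and linear BSDEs with continuous
noise is developed in \cite{DT}, and an equivalence with well-posedness is proved in
\cite{Ja}. For Brownian equations, a H\"older argument like the one behind \eqref{bar}
is used in \cite{ZLHF}.

In Section \ref{s-bsde} we prove the equivalence for the scalar BSDE of the control
problem. Sufficiency for $p=2$ and $\beta>L^2$ is contained in \cite[Theorem 3.4]{CF}.
The proof of necessity follows the pattern of the stability theorems of Perron \cite{Per}
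and Datko \cite{Da}. As the equation is nonlinear, we replace the closed graph theorem
by a maximum principle, which we deduce from uniqueness.

Section \ref{s-hjb} is devoted to \eqref{HJB}. The proof in \cite{CF} is a contraction
argument for the whole field. We use instead that different states interact only through
$v(t,y)+V(t,y,y)$, and that a single scalar BSDE determines this quantity. Once it is known,
we solve ordinary differential equations between the jumps, for all $x$ at once. This last
device comes from \cite{CFJ}, but we do not need the assumption made there that, after
each jump, the next one may fail to occur before $T$.

We keep the assumptions of \cite{CF} that the process is nonexplosive and that $A$ is
continuous. We make no claim for $p=1$.

\section{Notation and standing assumptions}\label{s-not}

\subsection{The point process}

Let $(\Omega,\F,\PP)$ be a complete probability space, $(K,\K)$ a measurable space, and
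$T>0$. We are given a marked point process $(T_n,\xi_n)_{n\ge1}$ with marks in $K$. We put
$T_0=0$, and assume $T_n<T_{n+1}$ on $\{T_n<\infty\}$ and $T_n\to\infty$. Let
$\mu=\sum_{n\ge1}\delta_{(T_n,\xi_n)}$, and let $(\F_t)$ be its completed natural
filtration, with predictable and progressive $\sigma$-algebras $\Pred$ and $Prog$. We assume
that $\mu$ has compensator $\phi_t(dy)\,dA_t$, where $\phi$ is a predictable probability
kernel and $A$ is finite, continuous and increasing, with $A_0=0$.

Fix $\xi_0\in K$ and set $X_t=\xi_n$ for $T_n\le t<T_{n+1}$. The process
$(X_s^{t,x})_{s\ge t}$ equals $x$ before the first jump time after $t$, and equals $X_s$
from that time on. The abbreviation a.e.\ refers to $dA_t\,d\PP$. A c\`adl\`ag process $Y$
equals its left limit $Y_-$ a.e., and $X=X_-$ a.e. We write $\E_\sigma$ for
$\E[\,\cdot\,|\F_\sigma]$, defined whenever the conditional expectation of the absolute
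value is finite. Stopping times denoted by $\sigma,\tau$ take values in $[0,T]$.

We use the following standard facts (\cite[Appendix A2]{Br}, \cite[Section 3]{J}). The
parameter $x\in K$ is added by a monotone class argument, so the exceptional null sets
do not depend on it.

\begin{itemize}
\item[(S1)] A real $\Pred\otimes\K$-measurable function agrees on $\{T_n<t\le T_{n+1}\}$
with an $\F_{T_n}\otimes\mathcal B([0,T])\otimes\K$-measurable one. A real
$\F_T\otimes\K$-measurable function agrees on $\{T_n\le T<T_{n+1}\}$ with an
$\F_{T_n}\otimes\K$-measurable one. We mark these versions with a superscript $n$.

\item[(S2)] If $\Delta_n(x)$ is $\F_{T_n}\otimes\K$-measurable for every $n\ge1$, there is a
$\Pred\otimes\K\otimes\K$-measurable $V$ such that $\Delta_n(x)=V(T_n,x,\xi_n)$ on
$\{T_n\le T\}$.

\item[(S3)] On $\{T_n\le T\}$ put $A_t^n=A_{T_n}-\log\PP(T_{n+1}>t\,|\,\F_{T_n})$. This is a
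continuous function from $[T_n,T]$ to $[0,\infty]$, and it equals $A_t$ for $t\le T_{n+1}$.
For $s\ge t$ we have $\PP(T_{n+1}>s\,|\,\F_t)=e^{-(A_s^n-A_t^n)}$ on $\{T_n\le t<T_{n+1}\}$.
\end{itemize}

For a stopping time $\sigma$ and $a\ge0$ let
$\sigma_a=T\wedge\inf\{t\ge\sigma:A_t-A_\sigma>a\}$. Then
$\{\sigma_a<T\}=\{A_T-A_\sigma>a\}$, on this event $A_{\sigma_a}-A_\sigma=a$, and for $F\ge0$
\begin{equation}\label{time}
\int_\sigma^T F_s\,dA_s=\int_0^\infty F_{\sigma_a}1_{\{\sigma_a<T\}}\,da .
\end{equation}

\subsection{Spaces of processes}

Fix $p\in(1,\infty)$ and $q=p/(p-1)$. For measurable $z:K\to\R$ write
$\phi_t(z)=\int_Kz(y)\phi_t(dy)$ and $|z|_t=\phi_t(|z|^p)^{1/p}$. For $\beta\in\R$, a field
$Z_t(y)$ and a random variable $\eta$, set
\[
\|Z\|_\beta^p=\E\int_0^Te^{\beta A_t}|Z_t|_t^p\,dA_t,\qquad
[\eta]_\beta^p=\E\,e^{\beta A_T}|\eta|^p .
\]
A process is regarded as a field that is constant in $y$. We write $Z\in\LL_\beta$ if
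$\|Z\|_\beta<\infty$ and $Z$ is a progressive process or a predictable (that is,
$\Pred\otimes\K$-measurable) field. Such fields are set to zero where $|Z_t|_t=\infty$, and
are identified when their difference has norm zero. A terminal cost is a real
$\F_T\otimes\K$-measurable function $g$, and we put
\[
N_\beta(g)=\sup_{x\in K}[g(x)]_\beta+[g(X_T)]_\beta .
\]

Let $Y$ be an adapted process and $Z$ a predictable field. We say that $(Y,Z)$
\emph{has generator} $h$ if, almost surely, $\int_0^T|h_t|\,dA_t<\infty$ and
\begin{equation}\label{gen}
Y_t=Y_0-\int_0^th_s\,dA_s+\int_0^t\!\!\int_KZ_s(y)\,\mu(ds\,dy),\qquad t\in[0,T].
\end{equation}
The last integral is a finite sum, and $Y_0$ is a constant.

Now let $v$ be $Prog\otimes\K$-measurable and $V$ be $\Pred\otimes\K\otimes\K$-measurable.
We say that $(v,V)$ has generator $h_t(x)$ if each pair $(v(\cdot,x),V(\cdot,x,\cdot))$ has
generator $h(x)$, with an exceptional null set that does not depend on $x$. Its
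\emph{diagonal pair} $(Y,Z)$ is then defined by
\begin{equation}\label{diag}
Y_t=v(t,X_t),\qquad Z_t(y)=W_t^v(y)-Y_{t-},\qquad\text{where }W_t^v(y)=v(t-,y)+V(t,y,y).
\end{equation}
It has generator $h_t(X_t)$, because $X$ is constant between jumps and
$Y_{T_n}=W_{T_n}^v(\xi_n)$. This is the formula of Ito type in \cite[Lemma 5.1]{CF}.

\subsection{Controls and the hamiltonian function}

Let $(U,\mathcal U)$ be a nonempty measurable space. A control is a predictable $U$-valued
process. We fix a $\Pred\otimes\K\otimes\mathcal U$-measurable function $r\ge0$, write
$r_t^u=r_t(\cdot,u_t)$ for a control $u$, and put
\[
R=\sup_{\omega,t,u}\phi_t\bigl(r_t(\cdot,u)^q\bigr)^{1/q}.
\]
A running cost is a $\Pred\otimes\K\otimes\mathcal U$-measurable function $l$ such that
$|l_t(x,u)|\le\lambda_t$ for a real predictable process $\lambda$. For $R<\infty$ and
$|z|_t<\infty$, let $\hat H_t(x,z,u)$ be the expression in braces in \eqref{ham}. We say
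that $l$ \emph{admits selectors} if, for every predictable field $Z$ with $|Z_t|_t<\infty$,
there are $\Pred\otimes\K$-measurable $U$-valued maps $u^k$, $k\ge1$, such that a.e.
\begin{equation}\label{sel}
H_t(x,Z_t)=\inf_k\hat H_t(x,Z_t,u_t^k(x))\qquad\text{for all }x\in K.
\end{equation}
We then use the right-hand side as a measurable version of the left-hand side. We call $l$
\emph{$\beta$-admissible} if it admits selectors and $\lambda$ can be chosen in $\LL_\beta$.
The following is assumed throughout.

\begin{hypothesis}\label{hyp}
$R<\infty$, and the cost $l=0$ admits selectors.
\end{hypothesis}

\begin{remark}\label{r-sel}
\begin{enumerate}
\item Suppose that $U$ is a separable metric space and that $l,r$ are continuous in $u$.
Then any dense sequence in $U$ satisfies \eqref{sel}. Indeed $\hat H$ is continuous in $u$,
since a pointwise convergent sequence that is bounded in $L^q$ converges weakly.

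\item For countable $K$, \eqref{sel} follows from \cite[Hypothesis 4.9]{CF}, which provides a
minimizer at $(X_{s-}^{t,x},Z_s)$ for all $t,x$ and integrable $Z$. Apply it to rational $t$
and to $Z1_{\{|Z_s|_s+A_s\le j\}}$, $j\ge1$, and note that $X_{s-}^{t,x}=x$ when $t<s$ is
close to $s$.

\item If one running cost admits selectors, so does $l=0$: use the selectors of the fields
$jZ$, divide by $j$, and let $j\to\infty$.

\item Some condition of this kind is needed for $v$ to be measurable. Take $K=U=[0,1]$,
$A_t=t$, $r=0$, $g=0$ and $l=-1_S$, where $S\subset K\times U$ is a Borel set whose
projection on $K$ is not Borel. On $\{T_1>T\}$, \eqref{HJB} forces $v(0,x)=T\inf_ul(x,u)$.
\end{enumerate}
\end{remark}

Since $r\ge0$, the hamiltonian $H$ is nondecreasing in $z$. Moreover
\begin{equation}\label{lip}
|H_t(x,0)|\le\lambda_t,\qquad |H_t(x,z)-H_t(x,z')|\le R|z-z'|_t .
\end{equation}
Given $\epsilon>0$, put $\epsilon_t=\epsilon e^{-(|\beta|+1)A_t}$, so that
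$\int_0^Te^{bA_t}\epsilon_t^p\,dA_t\le\epsilon^p$ for $b\le\beta$. Let $\chi$ be a predictable
$K$-valued process. By taking the first suitable index in \eqref{sel} we obtain a control $u$
with
\begin{equation}\label{eps}
\hat H_t(\chi_t,Z_t,u_t)\le H_t(\chi_t,Z_t)+\epsilon_t\qquad\text{a.e.}
\end{equation}

\subsection{The critical exponent}

For a control $u$, $b\in\R$ and $s\le t$, define
\[
D_{s,t}^u=\exp\Bigl(\int_s^t\bigl(1-\phi_\theta(r_\theta^u)\bigr)dA_\theta\Bigr)
\prod_{s<T_n\le t}r_{T_n}^u(\xi_n),\qquad
\Gamma_{s,t}^{u,b}=(D_{s,t}^u)^q\,e^{-(q-1)b(A_t-A_s)} .
\]
Thus $D^u$ is the Girsanov density of the control. The \emph{critical exponent} $\beta_p^*$
is the infimum of the real numbers $b$ for which there is a constant $C$ such that
\begin{equation}\label{RH}
\E_\sigma\,\Gamma_{\sigma,\tau}^{u,b}\le C\qquad
\text{for all controls $u$ and all stopping times }\sigma\le\tau .
\end{equation}
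It does not depend on the costs.

Let $M_t$, $t\ge\sigma$, be defined as $D_{\sigma,t}^u$ with $r^q$ in place of $r$. It is a
nonnegative local martingale, and $(q-1)\psi_p(r)=r^q-qr+q-1$ gives
\begin{equation}\label{fact}
\Gamma_{\sigma,t}^{u,b}
=M_t\exp\Bigl((q-1)\int_\sigma^t\bigl(\phi_s(\psi_p(r_s^u))-b\bigr)dA_s\Bigr).
\end{equation}

\begin{proposition}\label{p-exp}
We have $\beta_p^*\le\bar\beta_p<\infty$. If $A_T$ is bounded, then $\beta_p^*=-\infty$.

Suppose that $\phi$ and $r$ do not depend on $(\omega,t)$, and that for every $a>0$ there
are $t<T$ and $B\in\F_t$ with $\PP(B)>0$ and $A_T-A_t>a$ on $B$. Then
$\beta_p^*=\bar\beta_p$.
\end{proposition}

\begin{proof}
The first two claims follow from $\bar\beta_p\le(p-1)R^q+1$, from \eqref{fact} and from
$\E_\sigma M_\tau\le1$. For the last one take a constant control $u$ and $\sigma=t$. By
\eqref{time},
\[
\E\int_\sigma^{\sigma_a}M_s\,\phi(|r(\cdot,u)^q-1|)\,dA_s\le(R^q+1)a,
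\]
so $M$ stopped at $\sigma_a$ is a martingale. Hence on $B$
\[
\E_\sigma\Gamma_{\sigma,\sigma_a}^{u,b}
=\exp\bigl((q-1)a\,[\phi(\psi_p(r(\cdot,u)))-b]\bigr).
\]
As $a$ and $u$ are arbitrary, \eqref{RH} forces $b\ge\bar\beta_p$.
\end{proof}

The condition on $A$ holds for the linear birth process, with intensity $1+\sum_{0<T_n<t}1$,
and for the Hawkes process with intensity $1+\sum_{0<T_n<t}e^{-(t-T_n)}$: take $t=T/2$ and
$B=\{T_n\le T/2\}$ with $n$ large.

The next lemma adapts the argument of Datko \cite{Da}.

\begin{lemma}\label{l-datko}
A real number $b$ satisfies $b>\beta_p^*$ if and only if, for some constant $C$,
\begin{equation}\label{carl}
\E_\sigma\int_\sigma^T\Gamma_{\sigma,s}^{u,b}\,dA_s\le C\qquad\text{for all $u$ and }\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{RH} holds for some $b_0<b$. By \eqref{time}, the left-hand side of
\eqref{carl} is at most $C\int_0^\infty e^{-(q-1)(b-b_0)a}da$.

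Conversely, assume \eqref{carl} with $C>0$. For $B\in\F_\sigma$ put
\[
\gamma(a)=\E\bigl[1_B1_{\{\sigma_a<T\}}\Gamma_{\sigma,\sigma_a}^{u,b}\bigr],\qquad
\varphi(a)=\int_a^\infty\gamma(a')\,da'
=\E\Bigl[1_B\int_{\sigma_a}^T\Gamma_{\sigma,s}^{u,b}\,dA_s\Bigr].
\]
Then $\varphi(0)\le C\PP(B)$. Since
$\Gamma_{\sigma,s}=\Gamma_{\sigma,\sigma_a}\Gamma_{\sigma_a,s}$, condition \eqref{carl} at
$\sigma_a$ gives $\varphi\le C\gamma=-C\varphi'$ for almost every $a$. Therefore
$\varphi(a)\le C\PP(B)e^{-a/C}$. With $\delta=1/(2C)$ we get
\[
\int_0^\infty e^{\delta a}\gamma(a)\,da
=\varphi(0)+\delta\int_0^\infty e^{\delta a}\varphi(a)\,da\le2C\,\PP(B).
\]
So \eqref{carl} holds for $b'=b-(p-1)\delta$, with constant $2C$. By \eqref{fact},
$\Gamma_{\sigma,\cdot}^{u,b'}$ is the sum of a local martingale starting from $1$ and a term
bounded above by $\kappa\int_\sigma^\cdot\Gamma_{\sigma,s}^{u,b'}dA_s$, where
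$\kappa=(q-1)(\bar\beta_p-b')^+$. Fatou's lemma yields
$\E_\sigma\Gamma_{\sigma,\tau}^{u,b'}\le1+2C\kappa$. Hence $\beta_p^*\le b'<b$.
\end{proof}

From now on $C$ denotes constants that do not depend on the costs, the control, the stopping
times or the state $x$. By H\"older's inequality, \eqref{RH} and \eqref{carl}, for
$b>\beta_p^*$ and $\sigma\le\tau$ we have
\begin{equation}\label{holder}
e^{bA_\sigma}\Bigl(\E_\sigma\Bigl[D_{\sigma,\tau}^u|\eta|
+\int_\sigma^TD_{\sigma,s}^u|F_s|\,dA_s\Bigr]\Bigr)^p
\le C\,\E_\sigma\Bigl[e^{bA_\tau}|\eta|^p+\int_\sigma^Te^{bA_s}|F_s|^p\,dA_s\Bigr].
\end{equation}

\section{The backward equation}\label{s-bsde}

In this section we study the scalar equation
\begin{equation}\label{BSDE}
Y_t+\int_t^T\!\!\int_KZ_s(y)\,\mu(ds\,dy)=\eta+\int_t^TH_s(X_s,Z_s)\,dA_s,\qquad t\in[0,T],
\end{equation}
where $\eta$ is $\F_T$-measurable. We look for solutions with $Y,Z\in\LL_\beta$.

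\subsection{A priori estimates}

The first lemma is the usual energy identity; compare \cite{CF}, \cite{Co}. We set $\sgn0=0$.

\begin{lemma}\label{l-energy}
Let $\beta\in\R$ and let $(Y,Z)$ have generator $h$, with $Y,h\in\LL_\beta$. Then
\begin{equation}\label{energy}
|Y_0|^p+\|Y_-+Z\|_\beta^p+(\beta-1)\|Y\|_\beta^p
=[Y_T]_\beta^p+p\,\E\int_0^Te^{\beta A_t}|Y_t|^{p-1}\sgn(Y_t)h_t\,dA_t .
\end{equation}
In particular, $Z\in\LL_\beta$ if and only if $[Y_T]_\beta<\infty$. In that case the total
variation of $\Psi_t=e^{\beta A_t}|Y_t|^p$ satisfies
$\E\,\TV(\Psi)\le C(\|Y\|_\beta^p+\|Z\|_\beta^p+\|h\|_\beta^p)$, and $\E\sup_t\Psi_t<\infty$.
\end{lemma}

\begin{proof}
The chain rule gives
\[
e^{-\beta A_t}d\Psi_t=\bigl(\beta|Y_t|^p-p|Y_t|^{p-1}\sgn(Y_t)h_t\bigr)dA_t
+\int_K\bigl(|Y_{t-}+Z_t(y)|^p-|Y_{t-}|^p\bigr)\mu(dt\,dy).
\]
In the resulting expression for $\Psi_T-\Psi_0$, the term with $|Y_-+Z|^p$ is nonnegative and
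the others are absolutely integrable. Taking expectations proves \eqref{energy}. Taking
absolute values first proves the bound on the variation.
\end{proof}

\begin{lemma}\label{l-dual}
Let $(Y,Z)$ have generator $h$, with $Y,Z,h\in\LL_\beta$. For every control $u$ and stopping
time $\sigma$ there are stopping times $\tau_k\ge\sigma$, increasing and almost surely equal to
$T$ for large $k$, such that
\begin{equation}\label{dual}
Y_\sigma=\E_\sigma\Bigl[D_{\sigma,\tau}^uY_\tau
+\int_\sigma^\tau D_{\sigma,s}^u\bigl(h_s-\phi_s(Z_sr_s^u)\bigr)dA_s\Bigr]
\end{equation}
for $\tau=\tau_k$. If $\beta>\beta_p^*$, then \eqref{dual} also holds for $\tau=T$.
\end{lemma}

\begin{proof}
Write $D_t=D_{\sigma,t}^u$ and $Q_t=D_{t-}\bigl(r_t^u(Y_{t-}+Z_t)-Y_{t-}\bigr)$. By the
product rule,
\[
d(D_tY_t)=D_t\bigl(\phi_t(Z_tr_t^u)-h_t\bigr)dA_t
+\int_KQ_t(y)\bigl(\mu(dt\,dy)-\phi_t(dy)dA_t\bigr).
\]
The process $\int_\sigma^t\phi_s(|Q_s|)dA_s$ is finite and continuous. Let $\tau_k$ be the
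first time it reaches $k$, or $T$ if it does not. This gives the first claim. If
$\beta>\beta_p^*$, then \eqref{holder} and $\E\sup_t\Psi_t<\infty$ imply
$\E_\sigma[D_{\tau_k}|Y_{\tau_k}|1_{\{\tau_k<T\}}]\to0$. The other terms converge by
\eqref{holder} and dominated convergence.
\end{proof}

The next estimate covers both \eqref{BSDE} and the equation obtained from \eqref{HJB} when the
state $x$ and the field $W^v$ are held fixed.

\begin{proposition}\label{p-est}
Let $\beta>\beta_p^*$, let $l$ be $\beta$-admissible, and let $\chi$ be a predictable
$K$-valued process. For $i=1,2$ let $(Y^i,Z^i)$ have generator $H_t(\chi_t,\zeta_t^i)+F_t^i$,
with $Y^i,Z^i,F^i\in\LL_\beta$. Assume one of the following:
\begin{itemize}
\item[(a)] $\zeta^i=Z^i$ for $i=1,2$;
\item[(b)] $\zeta^i=W-Y_-^i$ for $i=1,2$, with the same predictable field $W\in\LL_\beta$.
\end{itemize}
Put $Y=Y^1-Y^2$, $Z=Z^1-Z^2$, $F=F^1-F^2$. Then, for $b\in(\beta_p^*,\beta]$ and every $\sigma$,
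\begin{gather}
e^{bA_\sigma}|Y_\sigma|^p\le C\,\E_\sigma\Bigl[e^{bA_T}|Y_T|^p
+\int_\sigma^Te^{bA_s}|F_s|^pdA_s\Bigr],\label{point}\\
\|Y\|_\beta+\|Z\|_\beta\le C\bigl([Y_T]_\beta+\|F\|_\beta\bigr).\label{norm}
\end{gather}
\end{proposition}

\begin{proof}
Let $h$ be the generator of $(Y,Z)$ and put $Z'=|Y_-+Z|-|Y_-|$. Then $(|Y|,Z')$ has generator
$\sgn(Y)h$. In both cases
\[
\sgn(Y_-)(\zeta^1-\zeta^2)\le Z' ,
\]
because the left-hand side is $\sgn(Y_-)Z$ in case (a) and $-|Y_-|$ in case (b). Choose
controls $u^i$ satisfying \eqref{eps} for $\zeta^i$. Let $u=u^2$ where $Y_->0$, and $u=u^1$
elsewhere. Then a.e.
\[
\sgn(Y_t)h_t\le|F_t|+\epsilon_t+\sgn(Y_{t-})\,\phi_t\bigl((\zeta_t^1-\zeta_t^2)r_t^u\bigr)
\le|F_t|+\epsilon_t+\phi_t(Z_t'r_t^u).
\]
Lemma \ref{l-dual}, applied to $(|Y|,Z')$, gives
\[
|Y_\sigma|\le\E_\sigma\Bigl[D_{\sigma,T}^u|Y_T|
+\int_\sigma^TD_{\sigma,s}^u(|F_s|+\epsilon_s)\,dA_s\Bigr].
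\]
We apply \eqref{holder} and let $\epsilon\to0$ to obtain \eqref{point}.

Now fix $b\in(\beta_p^*,\beta)$. By \eqref{time} with $\sigma=0$, and \eqref{point} at each
$\sigma_a$,
\begin{align*}
\|Y\|_\beta^p&\le C\int_0^\infty e^{(\beta-b)a}\,
\E\Bigl[1_{\{A_T>a\}}e^{bA_T}|Y_T|^p+\int_0^T1_{\{A_s\ge a\}}e^{bA_s}|F_s|^pdA_s\Bigr]da\\
&\le\frac C{\beta-b}\bigl([Y_T]_\beta^p+\|F\|_\beta^p\bigr).
\end{align*}
Finally $|h_t|\le|F_t|+R(|Y_t|+|Z_t|_t)$ a.e., so \eqref{energy} yields
\[
\|Z\|_\beta^p\le C\bigl([Y_T]_\beta^p+\|Y\|_\beta^p
+\|Y\|_\beta^{p-1}(\|F\|_\beta+\|Z\|_\beta)\bigr).
\]
Young's inequality completes the proof of \eqref{norm}.
\end{proof}

\subsection{Truncated equations}

The two lemmas below hold for every $\beta\in\R$.

\begin{lemma}\label{l-path}
Let $l$ be $\beta$-admissible, $N_\beta(g)<\infty$, and $m\ge1$. Let $W\in\LL_\beta$ be a
predictable field and put $G_t(x,c)=H_t(x,W_t-c)$ for $c\in\R$. There is a pair $(v^m,V^m)$
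with generator $1_{\{A_t<m\}}G_t(x,v^m(t,x))$ such that, almost surely, for all $x$,
\[
v^m(T,x)=g(x)1_{\{A_T<m\}},\qquad v^m(t,x)=0\ \text{ whenever }A_t\ge m.
\]
Its diagonal pair and each pair $(v^m(\cdot,x),V^m(\cdot,x,\cdot))$ belong to $\LL_\beta$.
\end{lemma}

\begin{proof}
Put $w_t=\lambda_t+R|W_t|_t$, so that $w\in\LL_\beta$. Collect in one sequence the selectors of
all the fields $W-c$ with $c$ rational. By \eqref{sel} and continuity in $c$, a.e.
\[
G_t(x,c)=\inf_k\bigl(\alpha_t^k(x)-\rho_t^k(x)c\bigr)\qquad\text{for all }x\in K,\ c\in\R,
\]
where $\alpha^k,\rho^k$ are $\Pred\otimes\K$-measurable, $|\alpha^k|\le w$ and
$0\le\rho^k\le R$. Take the versions of $\alpha^k,\rho^k,w,g$ given by (S1), truncated so that
these bounds hold everywhere. They define functions $G^n$ which are nonincreasing and
$R$-Lipschitz in $c$, with $|G_t^n(x,0)|\le w_t^n$. On $\{T_n\le T\}$ consider the ordinary
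equation
\begin{equation}\label{ode}
y(t)=g^n(x)1_{\{A_T^n<m\}}+\int_t^TG_s^n(x,y(s))\,d(A_s^n\wedge m),\qquad t\in[T_n,T].
\end{equation}

The variable $I=\int_0^Tw_s1_{\{A_s<m\}}dA_s$ is in $L^p(\PP)$. In (S3) the survival
probability is at least $e^{-m}$ as long as $A_s^n\le m$. Hence, for $t$ deterministic or
$t=T_n$,
\begin{equation}\label{branch}
\int_t^Tw_s^n\,d(A_s^n\wedge m)\le e^m\,\E_tI<\infty\qquad\text{on }\{T_n\le t<T_{n+1}\}.
\end{equation}
This bound does not involve $x$. So, outside one null set, \eqref{ode} has a unique solution
$y^n(\cdot,x)$ for every $x$. Picard iteration shows that $y^n$ is
$\F_{T_n}\otimes\mathcal B([0,T])\otimes\K$-measurable. It vanishes where $A_t^n\ge m$.

Set $v^m(t,x)=y^n(t,x)$ for $T_n\le t<T_{n+1}$, and let $V^m$ represent the jumps of $v^m$ as in
(S2). This pair has the required generator and terminal value.

Since $G^n$ is nonincreasing in $c$,
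\[
|y^n(t,x)|\le|g^n(x)|1_{\{A_T^n<m\}}+\int_t^Tw_s^n\,d(A_s^n\wedge m).
\]
Let $\chi\equiv x$ or $\chi=X$. Then $\chi_T=\chi_t$ if there is no jump in $(t,T]$. Thus (S3)
and \eqref{branch} give
\[
|v^m(t,\chi_t)|\le e^m\,\E_t\bigl[|g(\chi_T)|1_{\{A_T<m\}}+I\bigr].
\]
By right continuity and Doob's inequality, $\E\sup_t|v^m(t,\chi_t)|^p<\infty$. As
$v^m(t,\chi_t)$ vanishes for $A_t\ge m$, it belongs to $\LL_\beta$. So does its generator, by
\eqref{lip}. Lemma \ref{l-energy} gives the same for the second component of the pair.
\end{proof}

\begin{lemma}\label{l-trunc}
Let $l$ be $\beta$-admissible, $[\eta]_\beta<\infty$ and $m\ge1$. There is a pair $(Y^m,Z^m)$ in
$\LL_\beta$ with $Y_T^m=\eta1_{\{A_T<m\}}$ and generator
$H_t(X_t,Z_t^m)-1_{\{A_t\ge m\}}H_t(X_t,0)$.
\end{lemma}

\begin{proof}
Consider the Banach space of predictable fields in $\LL_\beta$ that vanish on $\{A_t\ge m\}$.
On it all the norms $\|\cdot\|_\gamma$ are equivalent. For $W$ in this space apply Lemma
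\ref{l-path} with $g(x)=\eta$. Let $(Y,Z)$ be the diagonal pair and put $\Phi(W)=Y_-+Z$.
Since $\Phi(W)_{T_n}(\xi_n)=Y_{T_n}=0$ when $A_{T_n}\ge m$, the field $\Phi(W)$ lies in the
same space.

For two fields $W^1,W^2$ denote differences by a bar. By \eqref{lip} and the monotonicity of
$H$, the generators satisfy $\sgn(\bar Y_t)\bar h_t\le R|\bar W_t|_t$. Hence \eqref{energy} gives
\[
\|\Phi(W^1)-\Phi(W^2)\|_\gamma^p+(\gamma-1)\|\bar Y\|_\gamma^p
\le pR\|\bar Y\|_\gamma^{p-1}\|\bar W\|_\gamma
\le\tfrac12\|\bar W\|_\gamma^p+c\|\bar Y\|_\gamma^p,
\]
where $c$ depends only on $p$ and $R$. So $\Phi$ is well defined on equivalence classes, and it
is a contraction for $\gamma=c+1$. At its fixed point $Z=W-Y_-$, and $(Y,Z)$ has generator
$1_{\{A_t<m\}}H_t(X_t,Z_t)$. This is the stated generator, because $Z$ vanishes on
$\{A_t\ge m\}$.
\end{proof}

\subsection{Well-posedness}

\begin{theorem}\label{t-bsde}
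\begin{enumerate}
\item Let $\beta>\beta_p^*$, let $l$ be $\beta$-admissible and $[\eta]_\beta<\infty$. Then
\eqref{BSDE} has a unique solution in $\LL_\beta$, and
$\|Y\|_\beta+\|Z\|_\beta\le C([\eta]_\beta+\|\lambda\|_\beta)$.

\item Let $\beta\in\R$. Suppose that, for $\eta=0$ and $l_t(x,u)=-F_t$, equation \eqref{BSDE}
has a solution in $\LL_\beta$ for every predictable $F\ge0$ in $\LL_\beta$. Suppose also that
for $F=0$ its only solution in $\LL_\beta$ is zero. Then $\beta>\beta_p^*$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part 1]
Uniqueness follows from Proposition \ref{p-est}(a). So does the estimate, since the zero pair
has generator $H_t(X_t,0)+F_t$ with $|F|\le\lambda$.

Apply the same proposition to the pairs of Lemma \ref{l-trunc}. For $m'\ge m$,
\[
|Y_0^m-Y_0^{m'}|+\|Y^m-Y^{m'}\|_\beta+\|Z^m-Z^{m'}\|_\beta
\le C\bigl([\eta1_{\{A_T\ge m\}}]_\beta+\|\lambda1_{\{A\ge m\}}\|_\beta\bigr)\longrightarrow0 .
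\]
Let $Y_0$ and $Z$ be the limits of $Y_0^m$ and $Z^m$, and define $Y$ by \eqref{gen} with
$h_t=H_t(X_t,Z_t)$. The generators of $(Y^m,Z^m)$ tend to $h$ in $\LL_\beta$. Convergence in
$\LL_\beta$ implies convergence in $L^1$ on each predictable set $\{A_t\le j\}$. Therefore
$\E[1_{\{A_T\le j\}}\sup_t|Y_t^m-Y_t|]\to0$ for every $j$. It follows that $Y_T=\eta$, and that
$Y\in\LL_\beta$ by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of part 2]
Let $H_t^0(z)=\inf_u\phi_t(z\,r_t(\cdot,u))$. This function is nondecreasing and positively
homogeneous in $z$. Fix $F\ge0$, and let $(Y,Z)$ be a corresponding solution in $\LL_\beta$.
It has generator $H^0(Z)-F$, and $Y_T=0$.

\smallskip
\emph{Step 1: $Y\le0$.} If not, there are $t_0<T$ and $m\ge1$ such that
$B=\{0<Y_{t_0}\le m,\ A_{t_0}<m\}$ has positive probability. We construct a nonzero solution
with zero data. On $B$ put
\[
\tau=\inf\{t>t_0:Y_t\wedge Y_{t-}\le0\}\in(t_0,T].
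\]
On compact subintervals of $[t_0,\tau)$ the process $Y$ is bounded away from zero. Define
\[
\hat Z=(Y_-+Z)^+-Y_-,\qquad \kappa=H^0(\hat Z)-H^0(Z)+F,\qquad
\pi_t=\exp\Bigl(-\int_{t_0}^{t\wedge\tau}\frac{\kappa_s}{Y_s}\,dA_s\Bigr).
\]
Since $\hat Z\ge Z$, we have $\kappa\ge0$. So $\pi$ is continuous with values in $[0,1]$. On
$[t_0,T]$ set
\[
\tilde Y=1_B1_{[t_0,\tau)}\,\pi Y,\qquad
\tilde Z=1_B1_{(t_0,\tau]}1_{\{Y_->0\}}\,\pi\hat Z .
\]
Then $|\tilde Y|\le|Y|$, $|\tilde Z|\le|Z|$ and $\tilde Y_T=0$. We check that this pair has
generator $H^0(\tilde Z)$ on $[t_0,T]$.

Between the jumps in $(t_0,\tau)$ we have $dY=(\kappa-H^0(\hat Z))\,dA$. Hence
$d\tilde Y=-\pi H^0(\hat Z)\,dA=-H^0(\tilde Z)\,dA$. At a jump $T_n\in(t_0,\tau)$ we have
$Y_{T_n}>0$, so $\hat Z_{T_n}(\xi_n)=Z_{T_n}(\xi_n)$ and the jump of $\tilde Y$ is
$\tilde Z_{T_n}(\xi_n)$. If $Y_{\tau-}=0$, then $\tilde Y$ is continuous at $\tau$ and
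$\tilde Z_\tau=0$. If $Y_{\tau-}>0$, then $Y_\tau\le0$, so $\tau$ is some $T_n$, and
$\tilde Z_\tau(\xi_n)=-\pi_\tau Y_{\tau-}$ is again the jump of $\tilde Y$.

If $t_0>0$, we extend the pair to $[0,t_0]$ by Lemma \ref{l-trunc}, with horizon $t_0$, $l=0$
and terminal value $1_BY_{t_0}$. The truncation has no effect, since $A_{t_0}<m$ on $B$ and
$H^0(0)=0$. We obtain a solution in $\LL_\beta$ with zero data. By assumption $\tilde Z=0$,
so $\tilde Y$ is constant and equal to $\tilde Y_T=0$. This contradicts $\tilde Y_{t_0}>0$ on $B$.

\smallskip
\emph{Step 2: a uniform bound.} We have $H^0(Z)\le\phi(Zr^u)$ and $Y\le0$. So \eqref{dual}
with $\tau=\tau_k$, and monotone convergence, give
$\E_\sigma\int_\sigma^TD_{\sigma,s}^uF_s\,dA_s\le-Y_\sigma$. By Lemma \ref{l-energy},
\[
S(F):=\sup_{u,\sigma}\Bigl\|e^{\beta A_\sigma/p}\,
\E_\sigma\int_\sigma^TD_{\sigma,s}^uF_s\,dA_s\Bigr\|_{L^p(\PP)}<\infty
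\]
for every predictable $F\ge0$ in $\LL_\beta$. The functional $S$ is monotone and positively
homogeneous. It follows that $S(F)\le C\|F\|_\beta$. Otherwise we could choose $F^k\ge0$ with
$\|F^k\|_\beta\le2^{-k}$ and $S(F^k)\ge k$, and then $S(\sum_kF^k)=\infty$.

\smallskip
\emph{Step 3: conclusion.} Fix $u$ and $\sigma$, and write $\Gamma_s=\Gamma_{\sigma,s}^{u,\beta}$.
Let $\theta_k$ be the first time at which $\int_\sigma^t\Gamma_s\,dA_s$ reaches $k$, or $T$ if it
does not. Put $I_k=\E_\sigma\int_\sigma^{\theta_k}\Gamma_s\,dA_s\le k$. For $B\in\F_\sigma$ take
\[
F_s=1_B1_{(\sigma,\theta_k]}(s)\,e^{-\beta A_\sigma/p}
\bigl(D_{\sigma,s-}^u\,e^{-\beta(A_s-A_\sigma)}\bigr)^{q-1}.
\]
Both $e^{\beta A_s}F_s^p$ and $e^{\beta A_\sigma/p}D_{\sigma,s}^uF_s$ equal
$1_B1_{(\sigma,\theta_k]}(s)\Gamma_s$ a.e. Step 2 therefore gives
$\E[1_BI_k^p]\le C^p\,\E[1_BI_k]$. As $B$ is arbitrary, $I_k\le C^q$. Letting $k\to\infty$ we
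obtain \eqref{carl} with $b=\beta$, and Lemma \ref{l-datko} shows that $\beta>\beta_p^*$.
\end{proof}

\section{The stochastic Hamilton-Jacobi-Bellman equation}\label{s-hjb}

\subsection{The equation}

Let $\HH_\beta^p$ be the space of pairs $(v,V)$, measurable with respect to $Prog\otimes\K$ and
$\Pred\otimes\K\otimes\K$ respectively, for which
\begin{align*}
|||(v,V)|||_\beta^p={}&\sup_{x\in K}\|v(\cdot,x)\|_\beta^p
+\sup_{x\in K}\|V(\cdot,x,\cdot)\|_\beta^p+\|v(\cdot,X_\cdot)\|_\beta^p\\
&+\E\int_0^T\!\!\int_Ke^{\beta A_t}|v(t,y)+V(t,y,y)|^p\,\phi_t(dy)\,dA_t
\end{align*}
is finite. Pairs at distance zero are identified. For $p=2$ this is the space used in \cite{CF}.

As in \cite{CF}, a solution must satisfy \eqref{HJB} for all $(t,x)$ outside a single null set.
Then $v(t,y)+V(t,y,y)=W_t^v(y)$ except at the jump times. So a solution is a pair with
generator $H_t(x,W_t^v-v(t,x))$ and terminal value $g$.

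\begin{remark}
\begin{enumerate}
\item In \cite{CF} the equation is written with the compensated measure and with the hamiltonian
$H_t(x,z)-\phi_t(z)$. That form is obtained by subtracting
$\int_t^T\phi_s(V(s,x,\cdot))\,dA_s$ from both sides of \eqref{HJB}. For $(v,V)\in\HH_\beta^p$
this integral converges almost surely for each $x$. In particular the two notions of solution
coincide when $K$ is countable.

\item For uncountable $K$, uniqueness would fail if the null set could depend on $x$. Take
$K=[0,1]$, $A_t=t$, uniform $\phi$, $r=1$ and zero costs. Then $v(t,x)=T-t$ and
$V(t,x,y)=1_{\{x=y\}}$ satisfy \eqref{HJB} almost surely for each fixed $x$.
\end{enumerate}
\end{remark}

We can now state the main result. Its proof is given in Subsection \ref{ss-proof}.

\begin{theorem}\label{main}
Let $(K,\K)$ be any measurable space, $1<p<\infty$ and $\beta\in\R$, and let Hypothesis
\ref{hyp} hold. The following are equivalent.
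\begin{itemize}
\item[(i)] $\beta>\beta_p^*$.
\item[(ii)] For every $\beta$-admissible $l$ and every $g$ with $N_\beta(g)<\infty$, equation
\eqref{HJB} has a unique solution in $\HH_\beta^p$.
\end{itemize}
When they hold, and in particular for every $\beta>\bar\beta_p$, we have
\begin{equation}\label{final}
|||(v,V)|||_\beta\le C\bigl(N_\beta(g)+\|\lambda\|_\beta\bigr).
\end{equation}
Moreover, suppose that $\PP(A_T>0)>0$. Then, for any $\beta$ and any $\beta$-admissible $l$, a
solution in $\HH_\beta^p$ can exist only if $N_\beta(g)<\infty$.
\end{theorem}

\begin{remark}
Let $p=2$ and let $r,l$ be bounded, as in \cite{CF}, and assume that $l$ admits selectors. By
Remark \ref{r-sel} this is so under the hypotheses of \cite[Theorem 5.4]{CF}. We obtain a unique
solution, on any state space, as soon as
\[
\beta>\sup|r-1|^2,\qquad\E\,e^{\beta A_T}<\infty,\qquad
\sup_x\E\bigl[e^{\beta A_T}g(x)^2\bigr]+\E\bigl[e^{\beta A_T}g(X_T)^2\bigr]<\infty .
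\]
The conditions on $\E\,e^{\beta A_T}$ and on $g(X_T)$ are assumed in Theorem 5.5 of \cite{CF},
but are not listed in its Theorem 5.4. Example \ref{e-data} shows that neither can simply be
omitted there.
\end{remark}

\subsection{Application to optimal control}

The cost of a control $u$ starting from $(t,x)$ is
\[
J_t(x,u)=\E_t\Bigl[\int_t^TD_{t,s}^u\,l_s(X_s^{t,x},u_s)\,dA_s+D_{t,T}^u\,g(X_T^{t,x})\Bigr].
\]
If $\E D_{0,T}^u=1$, then $\PP_u=D_{0,T}^u\cdot\PP$ is the law of the controlled process. By
Bayes' formula, $J_t(x,u)$ is then a version of the $\PP_u$-conditional expected cost used in
\cite{CF}.

\begin{theorem}
Let $\beta>\beta_p^*$, let $l$ be $\beta$-admissible and $N_\beta(g)<\infty$. Let $(v,V)$ be the
solution of \eqref{HJB} in $\HH_\beta^p$. For every $(t,x)$,
\[
v(t,x)=\essinf_uJ_t(x,u)\qquad\PP\text{-a.s.}
\]
Put $Z_s^{t,x}=W_s^v-v(s-,X_{s-}^{t,x})$. Any control that attains the infimum in
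$H_s(X_s^{t,x},Z_s^{t,x})$ a.e.\ on $(t,T]$ is optimal. If $\E\,e^{\beta A_T}<\infty$, then
$\E D_{0,T}^u=1$ for every control $u$.
\end{theorem}

\begin{proof}
As in \eqref{diag}, the pair $(v(s,X_s^{t,x}),Z_s^{t,x})$ has generator
$H_s(X_s^{t,x},Z_s^{t,x})$ on $(t,T]$. Extend it by $(v(s,x),V(s,x,\cdot))$ for $s\le t$. It
belongs to $\LL_\beta$, because $X_s^{t,x}\in\{x,X_s\}$. The cost is well defined by
\eqref{holder}, and Lemma \ref{l-dual} gives the fundamental relation of \cite{CF}:
\[
J_t(x,u)-v(t,x)=\E_t\int_t^TD_{t,s}^u
\bigl(\hat H_s(X_s^{t,x},Z_s^{t,x},u_s)-H_s(X_s^{t,x},Z_s^{t,x})\bigr)dA_s .
\]
The right-hand side is nonnegative, and it vanishes for a minimizing control. For a control
satisfying \eqref{eps} it is at most $C\epsilon e^{-\beta A_t/p}$, by \eqref{holder}. This proves
the first two claims.

For the last one, take increasing stopping times $\tau_k$, eventually equal to $T$, that reduce
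the local martingale $D_{0,\cdot}^u$. Then $\E D_{0,\tau_k}^u=1$, while \eqref{holder} gives
\[
\bigl(\E[D_{0,\tau_k}^u1_{\{\tau_k<T\}}]\bigr)^p
\le C\,\E\bigl[(1\vee e^{\beta A_T})1_{\{\tau_k<T\}}\bigr]\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss-proof}

We use repeatedly that the diagonal pair of a solution in $\HH_\beta^p$ is a solution of
\eqref{BSDE} in $\LL_\beta$, with $\eta=g(X_T)$.

\medskip\noindent\textbf{(i) implies uniqueness.}
By Theorem \ref{t-bsde}, two solutions have the same diagonal pair. Hence they have the same
field $W^v$ in $\LL_\beta$. Proposition \ref{p-est}(b) with $\chi\equiv x$ shows that they also
agree at each $x$. So their distance in $\HH_\beta^p$ is zero.

\medskip\noindent\textbf{(i) implies existence and \eqref{final}.}
Let $(Y,Z)$ solve \eqref{BSDE} with $\eta=g(X_T)$, and put $W=Y_-+Z$. Let $G$, $w$ and
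$(v^m,V^m)$ be as in Lemma \ref{l-path} and its proof. Since $v^m=0$ for $A_t\ge m$, the
generator of $(v^m,V^m)$ is
\begin{equation}\label{genm}
H_t\bigl(x,W_t-v^m(t,x)\bigr)-1_{\{A_t\ge m\}}H_t(x,W_t),\qquad\text{with }|H_t(x,W_t)|\le w_t .
\end{equation}

\emph{Step 1: construction.} On $\{T_n\le T\}$ put $c_n(x)=\lim_mv^m(T_n,x)$ if the limit exists
in $\R$, and $c_n(x)=0$ otherwise. This function is $\F_{T_n}\otimes\K$-measurable. Define $v$ by
the forward equations
\begin{equation}\label{forward}
v(t,x)=c_n(x)-\int_{T_n}^tG_s(x,v(s,x))\,dA_s,\qquad T_n\le t<T_{n+1},\ t\le T.
\end{equation}
Since $\int_0^Tw_s\,dA_s<\infty$ almost surely, they have unique solutions for all $x$ outside
one null set. By Picard iteration $v$ is $Prog\otimes\K$-measurable. Let $V$ represent its jumps
as in (S2). Then $(v,V)$ has generator $G_t(x,v(t,x))$.

On $\{T_n\le T<T_{n+1}\}$ we have $A_T^n=A_T<\infty$, so \eqref{ode} does not depend on $m$ for
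$m>A_T$. For such $m$, therefore, $v=v^m$ on $[T_n,T]$. This shows that $v(T,x)=g(x)$ for all $x$.

\emph{Step 2: the diagonal.} The pair $(Y,Z)$ has generator $H_t(X_t,W_t-Y_t)$. Compare it with
the diagonal pair of $(v^m,V^m)$ by Proposition \ref{p-est}(b). By \eqref{genm},
\[
e^{\beta A_\sigma}|v^m(\sigma,X_\sigma)-Y_\sigma|^p
\le C\,\E_\sigma\Bigl[1_{\{A_T\ge m\}}e^{\beta A_T}|g(X_T)|^p
+\int_0^T1_{\{A_s\ge m\}}e^{\beta A_s}w_s^p\,dA_s\Bigr].
\]
The right-hand side decreases to zero almost surely. Taking $\sigma=T_n\wedge T$ we find
$c_n(\xi_n)=Y_{T_n}$ on $\{T_n\le T\}$. Uniqueness for \eqref{forward} then gives $v(t,X_t)=Y_t$
for all $t$.

In particular $W_{T_n}^v(\xi_n)=Y_{T_n}=W_{T_n}(\xi_n)$ for $n\ge1$. Both fields are predictable,
so $\|W^v-W\|_\beta=0$. Thus, almost surely, $|W_t^v-W_t|_t=0$ for $dA$-almost every $t$. At these
times $G_t(x,c)=H_t(x,W_t^v-c)$ for all $x$ and $c$. Hence $(v,V)$ satisfies \eqref{HJB} for all
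$(t,x)$ outside one null set.

\emph{Step 3: the estimate.} Fix $x$. By \eqref{genm} and \eqref{point} with $\chi\equiv x$, each
sequence $(v^m(T_n\wedge T,x))_m$ is almost surely Cauchy. For $m>A_T$, the processes
$v^m(\cdot,x)$ and $v(\cdot,x)$ solve the same differential equation between jumps. By Gronwall's
lemma, $v^m(\cdot,x)\to v(\cdot,x)$ uniformly on $[0,T]$, almost surely. The jumps converge as well.

Comparison with the zero pair in \eqref{norm} gives
\[
\|v^m(\cdot,x)\|_\beta+\|V^m(\cdot,x,\cdot)\|_\beta\le C\bigl([g(x)]_\beta+\|w\|_\beta\bigr).
\]
Fatou's lemma gives the same bound for $(v,V)$, since
\[
\|V(\cdot,x,\cdot)\|_\beta^p=\E\sum_{0<T_n\le T}e^{\beta A_{T_n}}|v(T_n,x)-v(T_n-,x)|^p .
\]
By Step 2, the other two terms of $|||(v,V)|||_\beta^p$ are $\|Y\|_\beta^p$ and $\|W\|_\beta^p$.
These and $\|w\|_\beta^p$ are bounded by Theorem \ref{t-bsde}, and \eqref{final} follows.

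\medskip\noindent\textbf{(ii) implies (i).}
For a predictable $F\ge0$ in $\LL_\beta$, the cost $l=-F$ is $\beta$-admissible by Hypothesis
\ref{hyp}. The diagonal pair of the solution with $g=0$ solves \eqref{BSDE}. Next, let $(Y,Z)$ in
$\LL_\beta$ solve \eqref{BSDE} with zero data. Then $v(t,x)=Y_t$, $V(t,x,y)=Z_t(y)$ is a solution
of \eqref{HJB} in $\HH_\beta^p$ with zero data, so it vanishes. Part 2 of Theorem \ref{t-bsde}
gives $\beta>\beta_p^*$.

\medskip\noindent\textbf{Necessity of $N_\beta(g)<\infty$.}
Let $(v,V)\in\HH_\beta^p$ be a solution. Lemma \ref{l-energy} for the diagonal pair gives
$[g(X_T)]_\beta<\infty$. Put $\Psi_t^x=e^{\beta A_t}|v(t,x)|^p$. The same lemma and \eqref{lip}
give $\sup_x\E\,\TV(\Psi^x)<\infty$. Integrating $\Psi_0^x\le\Psi_t^x+\TV(\Psi^x)$ against
$d(A_t\wedge1)\,d\PP$, we obtain
\[
\Psi_0^x\;\E[A_T\wedge1]\le\|v(\cdot,x)\|_\beta^p+\E\,\TV(\Psi^x).
\]
Hence $[g(x)]_\beta^p\le\Psi_0^x+\E\,\TV(\Psi^x)$ is bounded in $x$.\qed

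\subsection{Examples}

The proof that (ii) implies (i) uses unbounded running costs. The first example shows that the
bound $\bar\beta_p$ is optimal even when $l=0$.

\begin{example}\label{e-sharp}
Let $K$ and $U$ be single points, $l=0$, and $r=\rho>0$. Let the intensity be $1$ up to $T_1$,
and $\Lambda=(\log(1+1/T_1))^{1/2}$ afterwards. Then $A_T$ has all exponential moments, and
$\beta_p^*=\bar\beta_p=\psi_p(\rho)$ by Proposition \ref{p-exp}. For $p=2$ and $\rho=1+L$ this
number is $L^2$. We claim that for every $\beta\le\bar\beta_p$ there is a $g$ with
$N_\beta(g)<\infty$ for which \eqref{HJB} has no solution in $\HH_\beta^p$.

Put $\sigma=T_1\wedge T$, $a_t=A_t-A_\sigma$ and $\Theta=a_T$. The variable $\Theta$ is
$\F_\sigma$-measurable and unbounded. Choose an $\F_\sigma$-measurable $c\ge0$ with $\E c^p<\infty$
and $\E[c^p\Theta]=\infty$. For $t\ge\sigma$ let
\[
P_t=c\,e^{(\bar\beta_p-\beta)\Theta/p}\bigl(D_{\sigma,t}\,e^{-\bar\beta_pa_t}\bigr)^{q-1},
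\qquad g=P_T .
\]
Given $\F_\sigma$, the jumps after $\sigma$ form a Poisson process, and
$M_t=\Gamma_{\sigma,t}^{\bar\beta_p}$ is a martingale with mean one. We have
\[
e^{\beta a_t}P_t^p=c^pM_t\,e^{(\bar\beta_p-\beta)(\Theta-a_t)}\ge c^pM_t,
\]
with equality at $t=T$. Since $A_\sigma\le T$, this gives $[g]_\beta<\infty$ and
$\|P1_{[\sigma,T]}\|_\beta^p\ge e^{-|\beta|T}\E[c^p\Theta]=\infty$.

Suppose that a solution $v\in\LL_\beta$ exists. On $\{T_1\le t\}$ the variable $A_T$ is
$\F_t$-measurable. So, by \eqref{fact}, inequality \eqref{holder} at time $t$ holds on this event
for $b=\beta$, with a finite $\F_t$-measurable constant. The proof of Lemma \ref{l-dual} then gives
$v_t=\E_t[D_{t,T}\,g]=P_t\,\E_t[M_T/M_t]=P_t$ there. This contradicts $v\in\LL_\beta$.
\end{example}

\begin{example}\label{e-data}
Let $p=2$, $\beta>0$ and $r=1$.

First take $K=\{1,2,\dots\}$, $A_t=t$, $\phi(\{x\})=2^{-x}$, $l=0$ and
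$g(x)=2^{x/2}1_{\{T_1\le T,\,X_T=x\}}$. Then $\E\,g(x)^2\le1$ for all $x$, but
$\E\,g(X_T)^2=\infty$. By Theorem \ref{main} there is no solution in $\HH_\beta^2$.

Next take the process of Example \ref{e-sharp} with $\Lambda=1/T_1$, so that $\E A_T=\infty$. Let
$l=1$ and $g=0$. The diagonal pair of a solution in $\HH_\beta^2$ would satisfy
\[
A_T=Y_0+\int_0^T\!\!\int_KZ_t(y)\bigl(\mu(dt\,dy)-\phi_t(dy)\,dA_t\bigr).
\]
The right-hand side is square integrable, so again there is no solution.
\end{example}

\end{document}
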